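\documentclass[10pt]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hDD}{\widehat{\mathcal{D}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Prokhorov Robustness of Multi-Item Mechanisms:\\ A Short Proof via Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brustle, Cai and Daskalakis showed that a multi-item mechanism designed for a model prior can be converted into a single mechanism that is nearly truthful, and earns nearly as much revenue, under every prior close to the model in Prokhorov distance. Their proof uses Strassen's theorem, a random grid, and three successive transformations of the mechanism. We give a short, self-contained proof with the same bounds, in which one mechanism is analyzed once. Each bid is perturbed by uniform noise and replaced by a draw from the model's posterior. This operation preserves the model prior, and its output probabilities are Lipschitz in the bid. The proof works for any norm and for approximately truthful input mechanisms.

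We also shorten the route from robustness to learning auctions for Markov random fields and Bayesian networks. One pigeonhole argument replaces both original cover constructions, and no $\eps$-BIC to BIC reduction is needed.
\end{abstract}

\section{Introduction}

A seller who designs a revenue-optimal auction needs the distribution of the bidders' values, and usually has only an estimate of it. With several items, the incentive constraints of a Bayesian mechanism can depend on the finest details of that estimate. If the true values are moved by an arbitrarily small amount, they may all lie outside the support for which the mechanism was designed.

Brustle, Cai and Daskalakis~\cite{BCD} overcame this difficulty with their Prokhorov-robustness theorem. It turns a mechanism for the estimate into one mechanism that works for all nearby priors at once. Learning a good auction then reduces to learning the prior. In this way they recovered the sample complexity result of Gonczarowski and Weinberg~\cite{GW} for independent items, and extended it to graphical models.

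Their proof rounds both priors to a random grid and uses Strassen's coupling theorem~\cite{Strassen} to compare the results. It then moves the mechanism from the model to the rounded model, from there to the rounded truth, and from there to the truth. Each move has its own payment rule and its own analysis of incentives, participation and revenue. The later proofs that we know of~\cite{CD,BDMPV} also go through the random grid. This suggests the following goal.

\begin{quote}
\textbf{Goal:} Prove Prokhorov robustness, with no loss in the bounds, by writing down the final mechanism and checking it directly.
\end{quote}

\subsection{Our Results}

\paragraph{Robustness.} Consider $n$ bidders with $L$-Lipschitz valuations and types in $[0,H]^m$. Suppose each bidder's prior is known up to Prokhorov distance $\eps$, and let
\[
\kappa=nmLH\eps+mL\sqrt{nH\eps}.
\]
Theorem~\ref{thm:robust} converts any BIC and IR mechanism for the model into an IR mechanism that, under every such true prior, is $7\kappa$-BIC and loses at most $3n\kappa$ in revenue. This is the main theorem of~\cite{BCD}, with explicit constants. Section~\ref{sec:robust} contains the entire proof and relies on no earlier result in mechanism design or on couplings.

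\paragraph{Learning under item dependence.} Theorem~\ref{thm:robust} also accepts approximately BIC inputs, so it can be applied in both directions between the model and the truth. With a counting bound for graphical models, this gives short proofs of the learning results (Theorems~\ref{thm:auction} and~\ref{thm:density}). They allow unknown graphs and latent variables.

\subsection{Roadmap and Technical Ideas}

\paragraph{Robustness (Section~\ref{sec:robust}).} We run the given mechanism on \emph{surrogates} of the bids. To choose a surrogate, pick a random small ball containing the bid and sample from the model conditioned on that ball. For a fixed set $A$, let $f(b)$ be the probability that the bid $b$ yields a surrogate in $A$. By Fubini's theorem, the mean of $f$ under the model is exactly the model probability of $A$. Since $f$ is an average over a ball, it is Lipschitz, so its mean barely changes under a small Prokhorov perturbation. Thus the surrogates of the \emph{true} types are close to the \emph{model} in total variation. Every bidder therefore faces almost the interim menu of the original mechanism, and both incentives and revenue follow from this one estimate.

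\paragraph{What is inherited.} Three ingredients come from~\cite{BCD}: sampling from the model conditioned on a small region, choosing a best response for bids that the model cannot explain, and charging a fraction of the realized value. In fact, with cubes in place of balls, our surrogate has essentially the law that their three transformations produce together. Our contribution is to analyze this composite map directly. This removes the coupling theorem, the rounded priors, the intermediate mechanisms, and the separate robustness theorem for total variation.

\paragraph{Sample complexity (Section~\ref{sec:learn}).} In a graphical model, the probability of a sample sequence depends only on how often each table entry is used. There are few possible count vectors, and two models that both make the same count vector likely must be close. This gives a small cover. It replaces the linear programming argument of~\cite{BCD} for Markov random fields and their separate construction for Bayesian networks.

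\section{Preliminaries}\label{sec:prelim}

\paragraph{Statistical distances.} Fix any norm $\norm{\cdot}$ on $\mathbb{R}^m$, and let $A^\eps$ be the open $\eps$-neighborhood of a set $A$. The \emph{Prokhorov distance} $\lVert F-\hF\rVert_P$ is the infimum of those $\eps>0$ for which
\[
F(A)\le \hF(A^\eps)+\eps\quad\text{and}\quad \hF(A)\le F(A^\eps)+\eps\qquad\text{for all Borel sets }A.
\]
The \emph{total variation distance} is $\lVert F-\hF\rVert_{TV}=\sup_A\,(F(A)-\hF(A))$. It is at least the Prokhorov distance, and it is subadditive over independent coordinates. The means of a $[0,B]$-valued function under $F$ and $\hF$ differ by at most $B\lVert F-\hF\rVert_{TV}$.

\paragraph{Auctions.} There are $n$ bidders with independent types in $T=[0,H]^m$ and quasilinear utilities. A bidder of type $v$ has value $v(x)\in[0,B]$ for an allocation $x$, and value $0$ if nothing is allocated. Valuations are \emph{$L$-Lipschitz}: $|v(x)-v'(x)|\le L\norm{v-v'}$ for all $x$. The setting of~\cite{BCD} is the $\ell_1$ norm with $B=mLH$, the bound on values used in their proofs.

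A mechanism $M=(x,p)$ maps a bid profile to a random allocation and nonnegative payments. It is \emph{IR} if, on every bid profile, each truthful bidder has nonnegative expected utility. It is \emph{$\eta$-BIC} with respect to $\DD=\prod_i\DD_i$ if no type gains more than $\eta$ in expectation by misreporting when the others are drawn from $\DD_{-i}$ and bid truthfully. BIC means $0$-BIC. We write $\rev(M,\DD)$ for the expected revenue under truthful bidding, and $\opt_\eta(\DD)$ for its supremum over $\eta$-BIC and IR mechanisms.

A given mechanism for $\DD$ need only be defined, and have these properties, on the supports $S_i$ of the $\DD_i$. The mechanisms we construct have them for all types and reports in $T$.

\section{Robustness for Multi-item Auctions}\label{sec:robust}

\begin{theorem}[Prokhorov Robustness]\label{thm:robust}
Let $\eps>0$, $\eta\ge0$ and $\kappa=nB\eps+\sqrt{nmLB\eps}$. Let $M$ be IR and $\eta$-BIC with respect to $\DD=\prod_i\DD_i$. From $M$, $\DD$ and $\eps$ alone, one can construct an IR mechanism $\hM$ such that, for every $\hDD=\prod_i\hDD_i$ on $T^n$ with $\lVert\DD_i-\hDD_i\rVert_P\le\eps$ for all $i$:
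\begin{enumerate}
\item $\hM$ is $(\eta+7\kappa)$-BIC with respect to $\hDD$;
\item $\rev(\hM,\hDD)\ge\rev(M,\DD)-3n\kappa$.
\end{enumerate}
\end{theorem}

Taking the $\ell_1$ norm, $B=mLH$ and $\eta=0$ gives the theorem of~\cite{BCD}. We first study the surrogate of one bid, and then construct $\hM$.

\subsection{From Prokhorov Distance to Total Variation by Resampling}

Fix $\delta>0$, and let $Q(c)\subset\mathbb{R}^m$ be the closed ball with center $c$ and \emph{diameter} $\delta$.

\begin{definition}[Resampling]
To \emph{resample} a point $b$ against a distribution $F$, draw $c$ uniformly from $Q(b)$. If $F(Q(c))=0$, the resampling \emph{fails}. Otherwise it outputs $w$ drawn from $F$ conditioned on $Q(c)$.
\end{definition}

On success, $w$ lies in the support of $F$, and $\norm{w-b}\le\delta$ because both points lie in $Q(c)$.

\begin{lemma}\label{lem:resample}
Suppose $\lVert F-\hF\rVert_P\le\eps$. Draw $b\sim\hF$ and resample it against $F$. Whatever is output on failure, the law of the output is within total variation distance $(1+m/\delta)\eps$ of $F$.
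\end{lemma}

\begin{proof}
Normalize Lebesgue measure so that the balls $Q(c)$ have volume $1$. Fix a Borel set $A$ and put
\[
g(c)=\frac{F(A\cap Q(c))}{F(Q(c))}\in[0,1],\qquad f(b)=\int_{Q(b)}g(c)\,dc,
\]
with $0/0=0$. Then $f(b)$ is the probability that resampling $b$ succeeds and lands in $A$. Since $c\in Q(b)$ exactly when $b\in Q(c)$, Fubini's theorem gives
\[
\int f\,dF=\int g(c)\,F(Q(c))\,dc=\int F(A\cap Q(c))\,dc=F(A).
\]
Next, $f$ is $(m/\delta)$-Lipschitz. Indeed, if $t=\norm{b-b'}<\delta$, then $Q(b)\cap Q(b')$ contains the ball of diameter $\delta-t$ around the midpoint. That ball has volume $(1-t/\delta)^m\ge1-mt/\delta$, so $|f(b)-f(b')|\le mt/\delta$. For $t\ge\delta$ this bound is trivial.

Hence for any $\eps'>\eps$, the $\eps'$-neighborhood of $\{f>s\}$ lies in $\{f+m\eps'/\delta>s\}$. By the definition of the Prokhorov distance,
\begin{equation}\label{eq:layer}
F(A)=\int_0^1F(f>s)\,ds\le\int_0^1\hF(f+m\eps'/\delta>s)\,ds+\eps'\le\int f\,d\hF+(1+m/\delta)\eps'.
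\end{equation}
The output lands in $A$ with probability at least $\int f\,d\hF$. Let $\eps'\downarrow\eps$ and take the supremum over $A$.
\end{proof}

\subsection{The Robust Mechanism}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Set $\delta=\sqrt{nmB\eps/L}$, so that
\[
L\delta\le\kappa\qquad\text{and}\qquad nB(1+m/\delta)\eps=\kappa.
\]
Add to $M$ an option $\perp$: if anyone reports it, nothing is allocated and nobody pays. For a type $v\in T$ and an option $w\in S_i\cup\{\perp\}$, define the interim value, price and utility under the model:
\[
V_i(v,w)=\E_{z\sim\DD_{-i}}[v(x(w,z))],\qquad P_i(w)=\E_{z\sim\DD_{-i}}[p_i(w,z)],\qquad U_i(v,w)=V_i(v,w)-P_i(w).
\]
Let $u_i(v)=\sup_wU_i(v,w)$, which is nonnegative because of $\perp$. Both $U_i(\cdot,w)$ and $u_i$ are $L$-Lipschitz. Since $M$ is IR and $\eta$-BIC, we have $0\le P_i\le B$ and
\begin{equation}\label{eq:M}
U_i(w,w)\ge\max\{0,\;u_i(w)-\eta\}\qquad\text{for all }w\in S_i.
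\end{equation}

On bids $b_1,\dots,b_n$, the mechanism $\hM$ does the following.
\begin{itemize}
\item \textbf{Step (1):} Independently for each $i$, resample $b_i$ against $\DD_i$ to get a surrogate $w_i$. On failure, let $w_i$ be an option with $U_i(b_i,w_i)>u_i(b_i)-\kappa$.\footnote{This choice can be made measurably. The relatively open sets $\{b:U_i(b,w)>u_i(b)-\kappa\}$ cover the compact set $T$. Fix a finite subcover and use its first member that contains $b_i$.}
\item \textbf{Step (2):} Draw the allocation $x$ as $M$ does on $(w_1,\dots,w_n)$.
\item \textbf{Step (3):} Charge bidder $i$ the amount $\theta_i\,b_i(x)$, where $\theta_i=\min\{1,\,P_i(w_i)/V_i(b_i,w_i)\}$. If the denominator is zero, take $\theta_i=1$.
\end{itemize}
Nothing here depends on $\hDD$. Since $\theta_i\in[0,1]$, payments are nonnegative and $\hM$ is IR, even for each outcome of its coins.

\medskip\noindent\textbf{The surrogate is a good option for the bid.} We always have
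\begin{equation}\label{eq:good}
U_i(b_i,w_i)\ge\max\{-\kappa,\;u_i(b_i)-\eta-2\kappa\}.
\end{equation}
On failure this holds by the choice of $w_i$. On success it follows from~\eqref{eq:M}, because $\norm{w_i-b_i}\le\delta$ and so replacing the type $w_i$ by $b_i$ changes each of $U_i(\cdot,w_i)$ and $u_i$ by at most $\kappa$. In particular $V_i(b_i,w_i)\ge P_i(w_i)-\kappa$, and therefore
\begin{equation}\label{eq:theta}
\theta_iV_i(b_i,w_i)=\min\{V_i(b_i,w_i),P_i(w_i)\}\in[P_i(w_i)-\kappa,\;P_i(w_i)].
\end{equation}

\medskip\noindent\textbf{The interim menu is almost unchanged.} Condition on $b_i$ and $w_i$, and let the other bidders bid truthfully from $\hDD_{-i}$. Their surrogates are independent, so by Lemma~\ref{lem:resample} their joint law is within total variation distance $n(1+m/\delta)\eps=\kappa/B$ of $\DD_{-i}$. Hence
\begin{equation}\label{eq:value}
\big|\E[v(x)]-V_i(v,w_i)\big|\le\kappa\qquad\text{for every }v\in T.
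\end{equation}
Taking $v=b_i$ and using~\eqref{eq:theta}, the expected payment of bidder $i$ satisfies
\begin{equation}\label{eq:pay}
P_i(w_i)-2\kappa\le\E[\theta_i\,b_i(x)]\le P_i(w_i)+\kappa.
\end{equation}

\medskip\noindent\textbf{Incentives.} By~\eqref{eq:value} and~\eqref{eq:pay}, the conditional expected utility of a bidder of true type $v$ lies between $U_i(v,w_i)-2\kappa$ and $U_i(v,w_i)+3\kappa$. So no bid gives her more than $u_i(v)+3\kappa$. By~\eqref{eq:good}, the bid $b_i=v$ gives her at least $u_i(v)-\eta-4\kappa$. Thus $\hM$ is $(\eta+7\kappa)$-BIC.

\medskip\noindent\textbf{Revenue.} When $b_i\sim\hDD_i$, Lemma~\ref{lem:resample} and $0\le P_i\le B$ give $\E[P_i(w_i)]\ge\E_{w\sim\DD_i}[P_i(w)]-\kappa$. By~\eqref{eq:pay}, bidder $i$ pays at least $\E_{w\sim\DD_i}[P_i(w)]-3\kappa$ in expectation. Summing over $i$ finishes the proof.
\end{proof}

\paragraph{Total variation.} If $\lVert\DD_i-\hDD_i\rVert_{TV}\le\eps$, then~\eqref{eq:layer} can be replaced by $\int f\,dF\le\int f\,d\hF+\eps$. With $\delta=nB\eps/L$, the same proof gives Theorem~\ref{thm:robust} with $\kappa=nB\eps$.

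\paragraph{Subsidies.} For a BIC input, the convention that payments are nonnegative costs nothing. Apart from $\eta$-BIC, the proof used only $P_i\ge0$ and $U_i(w,w)\ge0$. If $\inf_{w\in S_i}P_i(w)=-t<0$, then BIC gives $U_i(w,w)\ge t$ on $S_i$. Raising all of bidder $i$'s payments by $t$ secures both conditions, preserves BIC and increases revenue.

\section{Learning Mechanisms under Structured Item Dependence}\label{sec:learn}

From now on the norm is $\ell_1$ and $B=mLH$. A graphical model is a distribution $\mu$ on $\Sigma^N$, where $N\ge m$. The first $m$ coordinates form the bidder's type, and the others are latent. Let $1\le d\le N$.

\begin{definition}
In a \emph{Markov random field} (MRF), $\mu(y)$ is proportional to $\prod_v\psi_v(y_v)\prod_{I\in E}\psi_I(y_I)$. The potentials $\psi$ are nonnegative, and each hyperedge $I\in E$ has at most $d$ vertices. In a \emph{Bayesian network}, $\mu(y)=\prod_v\mu_v(y_v\mid y_{\Pi_v})$, where $\Pi_v$ is the set of parents of $v$ in a DAG of in-degree at most $d$.
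\end{definition}

The alphabet $\Sigma$ is either a finite subset of $[0,H]$ or the whole interval. In the second case we assume, as in~\cite{BCD}, that the model is $C$-Lipschitz for some $C\ge1$. For an MRF, this means that each log-potential is $C$-Lipschitz. For a Bayesian network, it means that $\norm{\mu_v(\cdot\mid z)-\mu_v(\cdot\mid z')}_{TV}\le C\norm{z-z'}_1$ for all $v,z,z'$.

Either model is a product of at most $r$ factors, each involving at most $a$ variables. The parameter $\Gamma$ accounts for an unknown DAG.
\begin{center}
\begin{tabular}{l||c|c|c}
\hline
Model & $r$ & $a$ & $\Gamma$\\ \hline
MRF, known hypergraph & $N+|E|$ & $d$ & $0$\\
MRF, unknown hypergraph & $2N^d$ & $d$ & $0$\\
Bayesian network, known DAG & $N$ & $d+1$ & $0$\\
Bayesian network, unknown DAG & $N$ & $d+1$ & $dN\log(N+1)$\\ \hline
\end{tabular}
\end{center}
For an unknown hypergraph we let $E$ contain all nonempty sets of size at most $d$, with constant potentials on the unused ones.

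\subsection{Learning Multi-item Auctions}

\begin{theorem}[Auctions for Graphical Models]\label{thm:auction}
Suppose each $\hDD_i$ is generated by a model as above. Let $\eps,\eta>0$, $\beta\in(0,1/2]$, and $\Lambda=n+m+L+H+1/\eps+1/\eta$. With probability at least $1-\beta$, one can learn an IR mechanism that is $\eta$-BIC with respect to $\hDD$ and has revenue at least $\opt_\eta(\hDD)-\eps$, using
\begin{itemize}
\item $\poly(\Lambda,r,|\Sigma|^a,\log(1/\beta))$ samples if $\Sigma$ is finite;
\item $(\Lambda rC)^{O(a)}\log(1/\beta)$ samples if $\Sigma=[0,H]$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\alpha\in(0,1/2]$, with $1/\alpha=\poly(\Lambda)$, so small that $\kappa=nB\alpha+\sqrt{nmLB\alpha}$ satisfies $7n\kappa(1+2B/\eta)\le\eps$. By Theorem~\ref{thm:density} below, with failure probability $\beta/n$ per bidder, the stated number of samples gives a prior $\DD$ with $\lVert\DD_i-\hDD_i\rVert_P\le\alpha$ for all $i$. Theorem~\ref{thm:robust}, with the two priors exchanged, shows that
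\[
\opt_{\eta+7\kappa}(\DD)\ge\opt_\eta(\hDD)-3n\kappa.
\]
Choose an IR and $(\eta+7\kappa)$-BIC mechanism for $\DD$ whose revenue is within $n\kappa$ of the left side, and apply Theorem~\ref{thm:robust} to it. The result is IR and $(\eta+14\kappa)$-BIC for $\hDD$, with revenue at least $\opt_\eta(\hDD)-7n\kappa$. Run it with probability $\eta/(\eta+14\kappa)$, and otherwise allocate and charge nothing. This scales all utilities by that probability, so the mechanism becomes $\eta$-BIC. Revenue is at most $nB$, so the further loss is at most $14nB\kappa/\eta$. The total loss is at most $\eps$.
\end{proof}

\paragraph{Comparison with~\cite{BCD}.} Theorem~\ref{thm:auction} needs no upper bound on $\eta$. For finite $\Sigma$, the total variation form of Theorem~\ref{thm:robust} allows $\alpha$ to be linear in $\eps$, so the dependence on $\eps$ is $\eps^{-2}\log(1/\eps)$. For $\Sigma=[0,H]$, the statements in~\cite{BCD} display $n$, $L$ and $1/\eta$ outside the $d$-th powers. Substituting the accuracy required by robustness into their density estimation bounds puts these parameters under an exponent $O(d)$, as here, and we claim no more than that.

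For one bidder and $\eta<1$, exact truthfulness follows as in~\cite{BCD} from an observation of Nisan (see~\cite{GW}). Multiplying the prices of an IR, $\eta$-BIC mechanism with revenue $R$ by $1-\sqrt\eta$, and letting the bidder choose her best option, yields a truthful IR mechanism with revenue at least $(1-\sqrt\eta)(R-\sqrt\eta)$.

\subsection{Sample Complexity of Graphical Models}

\begin{theorem}[Learning Graphical Models]\label{thm:density}
Let $\alpha,\beta\in(0,1/2]$. Put $\sigma=|\Sigma|$ if $\Sigma$ is finite, and $\sigma=\lceil20rdCH/\alpha\rceil$ if $\Sigma=[0,H]$. From
\[
O\!\left(\frac{r\sigma^a\log(r/\alpha)+\Gamma+\log(1/\beta)}{\alpha^2}\right)
\]
samples of the observed coordinates, one can learn their distribution to within $\alpha$ with probability at least $1-\beta$. The distance is total variation if $\Sigma$ is finite, and Prokhorov if $\Sigma=[0,H]$.
\end{theorem}

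The proof, given in Appendix~\ref{app:density}, builds a cover by counting and selects one of its members with a standard estimator.

\appendix
\section{Further Related Work}

Cai and Daskalakis~\cite{CD} adapt the proof of~\cite{BCD} to a latent type space with the $\ell_\infty$ norm. Boutsikas et al.~\cite{BDMPV} treat $\ell_p$ norms and replace the best response by a nearest-point map, which needs weaker access to the mechanism. Both use the random grid. Makur et al.~\cite{MMPT} give short robustness arguments from the dual description of total variation, which is also what we use in~\eqref{eq:value}. Their results concern total variation only. Cai et al.~\cite{COVZ} obtain exactly BIC mechanisms for a prior that is close in Wasserstein distance, but their construction samples from that prior. Like~\cite{BCD}, we make no claim of computational efficiency.

Replacing bids by surrogates that preserve the prior goes back to Hartline and Lucier~\cite{HL} and Hartline, Kleinberg and Malekian~\cite{HKM}. Charging a fraction of the realized value to obtain ex-post IR also appears in Daskalakis and Weinberg~\cite{DW}. The learning results of~\cite{BCD} invoke the $\eps$-BIC to BIC reduction of~\cite{DW,RW}. We avoid it by applying Theorem~\ref{thm:robust} twice and scaling.

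Our probabilistic tools are classical. Adding noise and sampling from the posterior is one step of data augmentation~\cite{TW}. Inequality~\eqref{eq:layer} is the usual comparison of the Prokhorov and bounded-Lipschitz metrics~\cite{Dudley}. Lemma~\ref{lem:cover} is an application of the method of types~\cite{Csiszar}, in the spirit of the known relation between coding redundancy and Hellinger entropy~\cite{HO}. The plan of discretizing, covering and selecting a hypothesis follows~\cite{BCD}.

\section{Proof of Theorem~\ref{thm:density}}\label{app:density}

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be finite and $\alpha\in(0,1/2]$. Fix $r$ sets of coordinates, and suppose tables indexed by these sets have at most $k$ entries in total. Let $\mathcal P$ be any family of distributions on $\Sigma^N$, each proportional to a product of $r$ such nonnegative tables. Then $\mathcal P$ contains an $\alpha$-cover of itself in total variation, of size $\exp(O(k\log(r/\alpha)))$.
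\end{lemma}

\begin{proof}
Let $j=\lceil16r/\alpha^4\rceil$ and $s=jk$. Partition the sequences of $s$ points of $\Sigma^N$ into classes according to how often each table entry is used. These counts sum to $rs$, so the number of classes is at most
\[
K=\binom{rs+k}{k}\le\big(e(1+rj)\big)^k=\exp(O(k\log(r/\alpha))).
\]
For every $\mu\in\mathcal P$, the product distribution $\mu^s$ is constant on each class. Call a class $G$ \emph{heavy} for $\mu$ if $\mu^s(G)\ge1/K$. For each class that is heavy for some member of $\mathcal P$, put one such member in the cover.

Every $\mu\in\mathcal P$ has a heavy class $G$, and $G$ is also heavy for some $\nu$ in the cover. As $\mu^s$ and $\nu^s$ are constant on $G$,
\[
\frac1K\le\sqrt{\mu^s(G)\nu^s(G)}=\sum_{z\in G}\sqrt{\mu^s(z)\nu^s(z)}\le\Big(\sum_y\sqrt{\mu(y)\nu(y)}\Big)^{s}\le\big(1-\norm{\mu-\nu}_{TV}^2\big)^{s/2}.
\]
The last step is Cauchy--Schwarz: $(\sum\sqrt{\mu\nu})^2\le\sum\min(\mu,\nu)\cdot\sum\max(\mu,\nu)=1-\norm{\mu-\nu}_{TV}^2$. Since $\ln(e(1+t))\le2\sqrt t$ for $t\ge1$, we get $\norm{\mu-\nu}_{TV}^2\le2(\ln K)/s\le4\sqrt{r/j}\le\alpha^2$.
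\end{proof}

We use the minimum distance estimator of Yatracos~\cite{Yatracos} (see~\cite[Chapters 6 and 7]{DL}). Given a finite set $\mathcal Q$ of distributions and $O(\log(|\mathcal Q|/\beta)/\gamma^2)$ samples from an arbitrary $\mu$, it returns, with probability at least $1-\beta$, some $\nu\in\mathcal Q$ with
\[
\norm{\mu-\nu}_{TV}\le3\min_{\nu'\in\mathcal Q}\norm{\mu-\nu'}_{TV}+\gamma.
\]

\paragraph{Finite alphabet.} Apply Lemma~\ref{lem:cover} with $k=r\sigma^a$ and radius $\alpha/10$. For an unknown DAG, take the union of the covers over all of the at most $(N+1)^{dN}$ DAGs. Let $\mathcal Q$ consist of the marginals of the cover on the observed coordinates.\footnote{If the graph is known but the positions of the observed vertices are not, include all of the at most $N^m$ placements. This adds $m\log N\le r\log r$ to $\log|\mathcal Q|$, which does not affect the bound.} Marginalization does not increase total variation distance. Hence the estimator with $\gamma=\alpha/5$ has error at most $\alpha$, using the stated number of samples. The same conclusion holds if the sampled distribution is only within $\alpha/10$ of a model in total variation, since $3(\alpha/10+\alpha/10)+\alpha/5<\alpha$.

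\paragraph{Alphabet $[0,H]$.} Cut $[0,H]$ into $\sigma$ intervals of length $h=H/\sigma$, and round every coordinate to the left endpoint of its interval. Let $\tilde\mu$ be the law of the rounded vector, and put $\tau=rdCh\le\alpha/20$. We claim that $\tilde\mu$ is within total variation distance $2\tau\le\alpha/10$ of a model $\mu'$ on the grid with the same graph.
\begin{itemize}
\item For an MRF, obtain $\mu'$ by restricting the potentials to the grid. On each cell, the log of the unnormalized density is within $\tau$ of its value at the grid point. So $\tilde\mu\ge e^{-2\tau}\mu'$ pointwise, and the distance is at most $2\tau$.
\item For a Bayesian network, let $\mu'_v(\cdot\mid z)$ be the rounding of $\mu_v(\cdot\mid z)$ for each grid point $z$. Sample $y\sim\mu$ and $y'\sim\mu'$ together, in topological order. While $y'$ agrees with the rounding of $y$, the two parent vectors of the next vertex are within $\ell_1$ distance $dh$. So agreement can be extended to that vertex except with probability $Cdh$. The distance is at most $NCdh=\tau$.
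\end{itemize}
Applying the finite case to the rounded samples gives a distribution within total variation distance $\alpha$ of the rounded type distribution. Rounding moves a type by at most $mh<\alpha$ in $\ell_1$. By the definition of the Prokhorov distance, the learned distribution is therefore within Prokhorov distance $\alpha$ of the true one. \qed

\end{document}
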